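\documentclass[aps,pra,onecolumn,12pt]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\so}{\mathrm{so}}
\newcommand{\Og}{\mathrm{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The SO($d$) bilinear-biquadratic model on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact ground states of the SO($d$) bilinear-biquadratic model on the complete graph of $N$ sites, for every $d\ge3$ and all couplings. The case $d=3$ is the spin-1 model. The problem is to find the optimal Young diagram among all those with $N$ boxes and at most $d$ rows. In three of the four coupling regions we find it in closed form for every $N$. In the remaining region we prove that it consists of at most two balanced blocks of rows, which leaves an explicit minimization over two integers. For $N\ge 2d^2$ we also carry out this minimization. It gives a single level crossing when $d$ is even and a cascade of about $N/d$ crossings when $d$ is odd. The quadratic size of the threshold is optimal, since further phases occur at $N\approx d^2/16$. As a consequence, we list the vertices of the polygon of Brauer states that can be extended to $N$ parties.
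\end{abstract}

\maketitle

\section{Introduction}

The SO($d$) bilinear-biquadratic (BLBQ) model describes $d$-level spins with the most general pair interaction that is invariant under the orthogonal group. Its Hamiltonian is
\begin{equation}
\label{eq:blbq}
H_{\rm BLBQ}=\sum_{\langle i,j\rangle}\left[\cos\gamma\,(\mathbf L_i\cdot\mathbf L_j)+\sin\gamma\,(\mathbf L_i\cdot\mathbf L_j)^2\right],
\end{equation}
where $\mathbf L_i$ collects the generators of $\so(d)$ in the vector representation. For $d=3$ this is the spin-1 BLBQ model, and for $d=4$ it is a spin-orbital model. On a chain it has matrix product ground states at a special angle \cite{TZX}, and its phases have been studied by field theory \cite{TO}.

Jakab, Szirmai and Zimbor\'as solved the spin-1 model on the complete graph \cite{JSZ}. They wrote the Hamiltonian in terms of the Casimir operators of su(3) and su(2), computed the branching multiplicities, and obtained the spectrum and the ground-state phase diagram. They found four phases, one of which is a partially magnetized phase made of many level crossings. We keep their Casimir formulation.

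For general $d$, most of what is known concerns the limit $N\to\infty$. Bj\"ornberg computed the free energy at the SU($d$)-symmetric ferromagnetic point \cite{Bj}. Ryan treated all couplings for $d=2,3$ and half of the couplings for $d>3$ \cite{Ryan}. The limiting free energy can also be obtained from the quantum de Finetti theorem \cite{FSV}, and Olander recently used this approach for $\Og(d)$-invariant models on multipartite graphs \cite{Ol}.

At finite $N$, the ground-state problem is dual to a question about the monogamy of entanglement: which $\Og(d)$-invariant two-party states, called Brauer states, are the common marginal of all pairs among $N$ parties? Allerstorfer \emph{et al.}\ found the extreme values in particular directions for all $N$ and $d$, and the whole set for $d=2$ \cite{All}. The closest work to ours is that of Solymos, Jakab and Zimbor\'as \cite{SJZ}. They use the $\mathrm U(d)\downarrow\Og(d)$ branching rules to obtain this set in any dimension, and they show that its limiting shape is not a polygon for odd $d$. At finite $N$ their recipe produces a convex hull taken over all Young diagrams with $N$ boxes and at most $d$ rows. To our knowledge, it has not been determined for general $N$ and $d$ which diagrams are extremal. That is the information needed for the ground states and the phase boundaries.

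In this paper we solve this optimization problem. The main step is to regard the columns of a Young diagram as interacting particles. Their energy is concave except where two heights add up to $d$, and this forces an optimal diagram to have a very rigid shape. In Sec.~\ref{sec:ham} we rewrite the Hamiltonian, and in Sec.~\ref{sec:dec} we label its eigenspaces. In Sec.~\ref{sec:res} we find the lowest level belonging to each diagram. The new results are derived in Sec.~\ref{sec:phase}, and Sec.~\ref{sec:energy} applies them to Brauer states. Section~\ref{sec:sum} gives a summary. Some identities and one estimate are proved in the Appendices.

\section{The bilinear-biquadratic Hamiltonian on the complete graph}
\label{sec:ham}

Let $d\ge3$, $N\ge2$, and write
\begin{equation}
h=\lfloor d/2\rfloor,\qquad N=dm+r,\quad 0\le r<d .
\end{equation}
The Hilbert space is $(\CC^d)^{\otimes N}$, and the single-site generators are $L^{ab}=-i(|a\rangle\langle b|-|b\rangle\langle a|)$ with $a<b$. On a pair of sites we define
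\begin{equation}
F=\sum_{a,b}|ab\rangle\langle ba|,\qquad Q=\sum_{a,b}|aa\rangle\langle bb| .
\end{equation}
Expanding the generators gives $\mathbf L_i\cdot\mathbf L_j=F_{ij}-Q_{ij}$. Since $FQ=QF=Q$ and $Q^2=dQ$, its square is $1+(d-2)Q_{ij}$. Up to a constant, Eq.~\eqref{eq:blbq} on the complete graph is therefore
\begin{equation}
\label{eq:H}
H=\sum_{i<j}(\alpha F_{ij}+\beta Q_{ij}),\qquad \alpha=\cos\gamma,\quad \beta=(d-2)\sin\gamma-\cos\gamma .
\end{equation}
We introduce the sum of transpositions and the $\so(d)$ Casimir operator,
\begin{equation}
T=\sum_{i<j}F_{ij},\qquad C=\sum_{a<b}\Big(\sum_iL_i^{ab}\Big)^2=N(d-1)+2\sum_{i<j}(F_{ij}-Q_{ij}).
\end{equation}
They commute with each other and with $\Og(d)$, and
\begin{equation}
\label{eq:HC}
H=(\alpha+\beta)\,T-\frac\beta2\,\big[C-N(d-1)\big].
\end{equation}

\section{Eigenspace decomposition of the Hamiltonian}
\label{sec:dec}

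By Schur--Weyl duality \cite{GW},
\begin{equation}
(\CC^d)^{\otimes N}=\bigoplus_\lambda\kk_\lambda\otimes\HH_\lambda ,
\end{equation}
where $\kk_\lambda$ and $\HH_\lambda$ are irreducible representations (irreps) of $S_N$ and $\GL(d)$. The sum runs over the Young diagrams $\lambda=(\lambda_1\ge\dots\ge\lambda_d\ge0)$ with $N$ boxes, and ``diagram'' will always mean one of these. On the summand $\lambda$, the operator $T$ equals the content
\begin{equation}
c(\lambda)=\sum_{(i,j)\in\lambda}(j-i),
\end{equation}
where $(i,j)$ is the box in row $i$ and column $j$. On the $\so(d)$ irrep with highest weight $\nu$, the operator $C$ equals
\begin{equation}
K(\nu)=\sum_{i=1}^h\nu_i(\nu_i+d-2i).
\end{equation}
On the exterior power $\Lambda^k\CC^d$ this value is $k(d-k)$. The levels of $H$ are thus labeled by the pairs $(\lambda,\nu)$ for which $\nu$ occurs in $\HH_\lambda$.

Moving a box to a lower row decreases the content, so $c$ is strictly increasing in the dominance order. Let $[M]_s$ denote the \emph{balanced} partition of $M$ into $s$ parts, whose parts differ by at most one. The unique maximizer of $c$ is the single row $(N)$, and the unique minimizer is
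\begin{equation}
A=[N]_d .
\end{equation}
It has $m$ columns of height $d$ and one of height $r$, and it is an SU($d$) singlet when $r=0$.

\section{Restricting $\GL(d)$ representations to the orthogonal group}
\label{sec:res}

By Eq.~\eqref{eq:HC}, the lowest level with a given $\lambda$ belongs to the largest eigenvalue of $C$ on $\HH_\lambda$ if $\beta>0$, and to the smallest if $\beta<0$. These two eigenvalues are also the input of Ref.~\cite{SJZ}, and the argument for the smaller one is that of the theory of lowest $K$-types \cite{Vogan}. We claim no novelty for this section. We include the derivations because we also need the eigenspaces.

\emph{The largest eigenvalue.} Put
\begin{equation}
\label{eq:mu}
\mu_i=\lambda_i-\lambda_{d+1-i},\qquad i=1,\dots,h .
\end{equation}
Choose a basis of $\CC^d$ in which the invariant bilinear form is antidiagonal. The raising operators of $\so(d)$ are then upper triangular, and a weight $\omega$ of $\HH_\lambda$ restricts to $\nu_i=\omega_i-\omega_{d+1-i}$. In particular, the highest-weight vector of $\HH_\lambda$ generates an $\so(d)$ irrep of highest weight $\mu$.

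A sum of $j$ entries of $\omega$ lies between the sums of the $j$ smallest and the $j$ largest rows of $\lambda$. Hence $D_j=\sum_{i\le j}(\mu_i-\nu_i)\ge0$ for $j\le h$, and all $D_j$ vanish only if $\omega=\lambda$. So $\mu$ occurs exactly once.

Now let $\nu$ be the highest weight of any constituent. For even $d$, a reflection in $\Og(d)$ changes the sign of $\nu_h$ and preserves $K$, so we may assume $\nu_h\ge0$. With $w_i=\mu_i+\nu_i+d-2i$ and $w_{h+1}=0$, summation by parts gives
\begin{equation}
K(\mu)-K(\nu)=\sum_{j=1}^hD_j(w_j-w_{j+1}).
\end{equation}
Here $w_j-w_{j+1}\ge2$ for $j<h$. Also $w_h>0$ unless $d$ is even and $\mu_h=\nu_h=0$, in which case $D_h=D_{h-1}$. The sum is therefore positive unless $\nu=\mu$.

Thus \emph{the largest eigenvalue is $K(\mu)$, and its eigenspace is one copy of the irrep $\mu$, together with its mirror image if $d$ is even and $\mu_h>0$.}

\emph{The smallest eigenvalue.} Let $k=k(\lambda)$ be the number of rows of odd length, and let $v$ be the highest-weight vector of $\HH_\lambda$ in the original basis. Every real invertible matrix is an orthogonal matrix times an upper triangular one, so the $\Og(d)$ orbit of $v$ spans $\HH_\lambda$. The projection $w$ of $v$ onto any eigenspace $W$ of $C$ therefore generates $W$.

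The matrix $\mathrm{diag}(\sigma_a)$ with $\sigma_a=\pm1$ multiplies $w$ by $\chi=\prod_a\sigma_a^{\lambda_a}$. Write $L^{ab}$ now for the total generator. If $\lambda_a-\lambda_b$ is odd, then $e^{i\pi L^{ab}}w=-w$, so $w$ involves only odd eigenvalues of $L^{ab}$. There are $k(d-k)$ such pairs $a<b$, and hence $C\ge k(d-k)$ on $\HH_\lambda$.

Suppose equality holds on $W$. Then $(L^{ab})^2w=w$ for these pairs and $L^{ab}w=0$ for all others. Take a Cartan subalgebra spanned by generators of disjoint pairs, $\min(k,d-k)$ of which join rows of opposite parity. Then $w$ is a sum of vectors of weights $(\pm1,\dots,\pm1,0,\dots,0)$ with $\min(k,d-k)$ nonzero entries. Their dominant Weyl conjugates have $K=k(d-k)$.

In an irrep, $K$ is strictly smaller on every dominant weight other than the highest one \cite{Hum}. Each $\Og(d)$ constituent of $W$ is therefore $\Lambda^k\CC^d$ or $\Lambda^{d-k}\CC^d$. The character $\chi$ occurs in $\Lambda^j\CC^d$ only for $j=k$, and then only once. As $w$ generates $W$, it follows that $W$ is a single copy of $\Lambda^k\CC^d$.

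It remains to see that this copy exists. Under left and right multiplication, the polynomials in a $d\times d$ matrix $X$ decompose as $\bigoplus_\lambda\HH_\lambda\otimes\HH_\lambda$, with all box numbers allowed \cite{GW}. Let $X_{IJ}$ be the $k\times k$ minors of $X$. For any polynomials $f_J$, the map
\begin{equation}
e_I\mapsto\sum_JX_{IJ}\,f_J(X^TX)
\end{equation}
on $\Lambda^k\CC^d$ is equivariant under left multiplication by $\Og(d)$. It vanishes only if all $f_J$ do, because the matrix of minors is invertible whenever $X$ is. Under right multiplication, the tuples $(f_J)$ form the module $\mathrm{Sym}(\mathrm{Sym}^2\CC^d)\otimes\Lambda^k\CC^d$. The first factor is the sum of the $\HH_{\lambda'}$ over all $\lambda'$ with even rows \cite{Mac}. Removing one box from each odd row of $\lambda$ gives such a $\lambda'$, so this module contains $\HH_\lambda$ by the Pieri rule. Hence $\Lambda^k\CC^d$ occurs in $\HH_\lambda$.

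Thus \emph{the smallest eigenvalue is $k(d-k)$, and its eigenspace is one copy of $\Lambda^k\CC^d$.}

The ground-state energy is now
\begin{subequations}
\label{eq:E0}
\begin{align}
E_0&=\min_\lambda\big[\alpha\,c(\lambda)+\beta\,q(\lambda)\big] &&(\beta\ge0),\label{eq:Eplus}\\
E_0&=\min_\lambda\Big[(\alpha+\beta)\,c(\lambda)+\tfrac{|\beta|}2\,k(d-k)\Big]-\tfrac{|\beta|}2N(d-1) &&(\beta\le0),\label{eq:Eminus}
\end{align}
\end{subequations}
where $q(\lambda)=c(\lambda)-\tfrac12K(\mu)+\tfrac12N(d-1)$. We call a minimizing diagram \emph{optimal}. In terms of the column heights $t_j$ of $\lambda$, Appendix~\ref{app:id} gives
\begin{equation}
\label{eq:col}
c(\lambda)=\sum_{j<l}\min(t_j,t_l)-\sum_j\binom{t_j}2,\qquad q(\lambda)=\sum_{j<l}(t_j+t_l-d)_+ ,
\end{equation}
with $x_+=\max(x,0)$. These expressions do not depend on the order of the columns, and columns of height zero may be added freely.

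\section{Phase diagram of the model}
\label{sec:phase}

Let $\gamma_0=\arctan[1/(d-2)]$. The angles $0$, $\gamma_0$, $\pi/2$ and $\pi+\gamma_0$ divide the circle into four regions. We use the ratios
\begin{equation}
\kappa=\frac\beta\alpha=(d-2)\tan\gamma-1,\qquad \eta=-\frac{\beta}{2(\alpha+\beta)},
\end{equation}
and leave the second region, which is the hardest, to the end.

\emph{In the third region} ($\pi/2<\gamma<\pi+\gamma_0$) we have $\alpha<0<\beta$. The diagram $(N)$ uniquely maximizes $c$ and has $q=0$, so it is the only optimal diagram. The ground states are the traceless symmetric tensors, and the phase is ferromagnetic.

\emph{In the fourth region} ($\pi+\gamma_0<\gamma<2\pi$) both $\beta$ and $\alpha+\beta$ are negative, and we minimize $-c+|\eta|k(d-k)$. Note that $k\equiv N\pmod2$, and that $k(d-k)\ge d-1$ unless $k\in\{0,d\}$. The diagram $(N)$ has $k=N\bmod2$, so it minimizes both terms unless $N$ and $d$ are odd and $N\ge d$.

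In that case its only competitors have $d$ odd rows. All of them are dominated by the hook $(N-d+1,1^{d-1})$, whose content is smaller than that of $(N)$ by $N(d-1)$. Hence $(N)$ is optimal for $|\eta|<N$ and the hook for $|\eta|>N$. A related parity effect was found for isotropic states in Ref.~\cite{All}.

\emph{In the first region} ($0<\gamma<\gamma_0$) we have $\beta<0<\alpha+\beta$, and we minimize $c+\eta k(d-k)$ with $\eta>0$. If $\lambda_1-\lambda_d\ge3$, move two boxes from the first row to the last and reorder the rows. This preserves $k$ and strictly lowers the diagram in the dominance order. An optimal diagram therefore consists of full columns and two further columns, of heights $d\ge t\ge t'\ge0$.

There are two families: $t+t'=r$, and, if $N\ge d$, $t+t'=d+r$. The difference $j=t-t'$ takes the values $J,J-2,\dots,J\bmod2$, where $J=r$ in the first family and $J=d-r$ in the second. In both, $j=J$ is the diagram $A$. The number of odd rows is $j$ or $d-j$. By Eq.~\eqref{eq:col}, the function to be minimized exceeds its value at $A$ by
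\begin{equation}
\label{eq:conc}
\tfrac14\big[J(J+2)-j(j+2)\big]+\eta\big[j(d-j)-J(d-J)\big].
\end{equation}
This is strictly concave in $j$, so only the endpoints can be optimal. Let $A_J$ be the endpoint $j=J\bmod2$. Then \emph{every optimal diagram is $A$, $A_r$ or $A_{d-r}$}, the last being present only if $N\ge d$.

For $J\le1$ we have $A_J=A$. For $J\ge2$, Eq.~\eqref{eq:conc} shows that $A_J$ lies below $A$ exactly when $\eta>\eta_J$, where
\begin{equation}
\eta_J=\frac{J+2}{4(d-J)}\quad(J\text{ even}),\qquad \eta_J=\frac{J+3}{4(d-J-1)}\quad(J\text{ odd}),
\end{equation}
and a nonpositive denominator means $\eta_J=\infty$. If $r=0$, then $A$ is optimal throughout. If $r>0$ and $N\ge d$, the phases for increasing $\eta$ are as follows.
\begin{itemize}
\item For even $d$, let $J=\min(r,d-r)$. The diagrams $A_r$ and $A_{d-r}$ have the same $k(d-k)$, and $A_J$ has the smaller content (they tie if $r=h$). There is one crossing $A\to A_J$ at $\eta_J$ if $J\ge2$, and none if $J=1$.
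\item For odd $d$, let $J$ be the even and $J'$ the odd one of $r$ and $d-r$. If $1<J'<J-1$, then $\eta_{J'}<\eta_J$ and the sequence is $A\to A_{J'}\to A_J$. The crossings are at $\eta_{J'}$ and at $[(J-J')(d+2)+3]/[4(d-1)]$. Otherwise there is one crossing $A\to A_J$ at $\eta_J$.
\end{itemize}

\emph{In the second region} ($\gamma_0<\gamma<\pi/2$) both $\alpha$ and $\beta$ are positive, and $\kappa$ runs from $0$ to $\infty$. We minimize
\begin{equation}
\EE(\lambda)=c(\lambda)+\kappa\,q(\lambda)+\tfrac12(d+\kappa)N ,
\end{equation}
where the constant is added for convenience. Put $u_i=\lambda_i+\lambda_{d+1-i}$ for $i\le h$. Let $z=\lambda_{h+1}$ for odd $d$ and $z=0$ for even $d$, so that $\sum_iu_i+z=N$. With $\eps=\kappa-1$, Appendix~\ref{app:id} gives
\begin{equation}
\label{eq:row}
4\EE=(2+\eps)\Big(\sum_{i=1}^hu_i^2+2z^2\Big)+\sum_{i=1}^h\Big[2(d+2-2i)\mu_i-\eps\,\mu_i(\mu_i-2)\Big].
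\end{equation}

Consider first $\kappa=1$. For the diagram $A$, the $u_i$ differ by at most one, and $|u_i-2z|\le1$ if $d$ is odd. No transfer of one unit between these variables lowers $\sum_iu_i^2+2z^2$. Since this is a separable convex function and the total is fixed, $A$ minimizes it.

For the second sum, let $\|t\|$ be the distance from $t$ to $d\mathbb Z$. Then $\mu_i$ counts the columns with $\|t_j\|\ge i$, so
\begin{equation}
\sum_i(d+2-2i)\mu_i=\sum_j\varphi(\|t_j\|),\qquad \varphi(s)=s(d+1-s).
\end{equation}
The function $\varphi$ is strictly increasing on $[0,h]$ and satisfies $\varphi(s+s')=\varphi(s)+\varphi(s')-2ss'$. Hence $\varphi(\|t+t'\|)\le\varphi(\|t\|)+\varphi(\|t'\|)$, strictly if neither $t$ nor $t'$ is a multiple of $d$. The sum is therefore at least $\varphi(\|N\|)$, with equality only for $A$.

So $A$ is the unique minimizer at $\kappa=1$, as it is at $\kappa=0$. Since $\EE$ is affine in $\kappa$, \emph{$A$ is the only optimal diagram for $0\le\kappa\le1$.}

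Now let $\kappa>1$ and let $\lambda$ be optimal. A \emph{pair of level $s$}, where $0\le s\le h$, consists of two distinct columns of heights $s$ and $d-s$. Columns of height zero are allowed, so each full column gives a pair of level $0$. A column of height $0<t<d$ is \emph{free} if it belongs to no pair. We restrict the shape of $\lambda$ in three steps.

\emph{(i) All pairs have the same level.} Suppose there are pairs of levels $s<s'$. Replacing the first by another pair of level $s'$ raises $\mu_i$ by $2$ for $s<i\le s'$. Replacing the second by another pair of level $s$ lowers the same $\mu_i$ by $2$. Neither move changes the $u_i$ or $z$. By Eq.~\eqref{eq:row}, the two changes of $\EE$ add up to $-2\eps(s'-s)<0$, so one of the moves lowers the energy.

\emph{(ii) There is at most one free column.} Suppose columns $j$ and $l$ are free, and consider the two moves $(t_j,t_l)\to(t_j\pm1,t_l\mp1)$. We use Eq.~\eqref{eq:col}. The term $(t_j+t_l-d)_+$ does not change. Every other term of $q$ is affine over these three configurations, because neither column has a partner with which its height adds up to $d$. The minima in $c$ are concave, and the binomial terms have total second difference $-2$. So the two changes of $\EE$ add up to at most $-2$, which is again impossible.

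If there is no pair, or if the level is $0$, these two steps give $\lambda=A$. Otherwise the level is some $s\ge1$, and all columns have height $s$ or $d-s$, except possibly one free column.

\emph{(iii) The free column is shorter than $d-s$.} Suppose its height is $d-s+\delta$ with $0<\delta<s$. Then the first $s$ rows have a common length $X$. Replace the three columns $(d-s+\delta,\,d-s,\,s)$ by $(d-s,\,d-s,\,s,\,\delta)$ to obtain $\lambda^+$, and by $(d,\,d-s,\,\delta)$ to obtain $\lambda^-$. Rows $s+1,\dots,d-s$ are unchanged. In all three diagrams, $\delta$ of the numbers $u_1,\dots,u_s$ equal $X+1$ and the rest equal $X$. With exponents denoting repetition, $(\mu_1,\dots,\mu_s)$ is
\begin{equation}
\lambda^+:\ \big((X+1)^\delta,X^{s-\delta}\big),\quad
\lambda:\ \big(X^{s-\delta},(X-1)^\delta\big),\quad
\lambda^-:\ \big((X-1)^\delta,(X-2)^{s-\delta}\big).
\end{equation}
Equation~\eqref{eq:row} then gives
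\begin{align}
\EE(\lambda^+)-\EE(\lambda)&=\delta\,\big[d+1-s-\eps(X-1)\big],\\
\EE(\lambda^-)-\EE(\lambda)&=(s-\delta)\,\big[\eps(X-2)-(d+1-s)\big].
\end{align}
The two brackets add up to $-\eps$, so one of them is negative. This contradicts optimality.

We have proved the following for all $N$, $d$ and $\kappa>1$. \emph{Every optimal diagram is either $A$ or a two-block diagram}
\begin{equation}
\label{eq:two}
\lambda(s,n)=\big([N-n]_s,\ [n]_{d-2s},\ 0^s\big),\qquad 1\le s\le h,\quad n\ge d-2s,
\end{equation}
\emph{in which at least one of the two blocks is a rectangle.} Here the rows must be weakly decreasing, and $n=0$ if $d=2s$.

The energies of these diagrams are explicit. Let $\rho_s(M)=e(s-e)$ with $e=M\bmod s$, and define
\begin{equation}
\label{eq:bal}
c_s(M)=\frac{M^2}{2s}-\frac{sM}2+\frac{s+1}{2s}\rho_s(M),\qquad q_s(M)=\frac{M^2}{2s}-\frac M2+\frac{\rho_s(M)}{2s},
\end{equation}
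with $c_0(0)=q_0(0)=0$. By Appendix~\ref{app:id}, $c(A)=c_d(N)$ and $q(A)=q_d(N)$, while
\begin{equation}
\label{eq:twoE}
c(\lambda(s,n))=c_s(N-n)+c_{d-2s}(n)-sn,\qquad q(\lambda(s,n))=q_{d-2s}(n).
\end{equation}
The ground-state energy is thus the smallest of at most $hN+1$ explicit numbers.

In Appendix~\ref{app:large} we show that \emph{no diagram with $1\le s<h$ is optimal if $N\ge2d^2$.} For such $N$ we can list all the crossings.

For even $d$, the only competitor of $A$ is $B=([N]_h,0^h)$, which has $q=0$. There is a single crossing $A\to B$, at
\begin{equation}
\label{eq:kceven}
\kappa_c=\frac{c_h(N)-c_d(N)}{q_d(N)} .
\end{equation}
When $d$ divides $N$, this is $\kappa_c=1+d(d+2)/[2(N-d)]$.

For odd $d$, the competitors are $B_z=([N-z]_h,z,0^h)$ with $1\le z\le z_{\max}=\lfloor N/(h+1)\rfloor$, and $q(B_z)=\binom z2$. In passing from $B_z$ to $B_{z+1}$, we remove the box in column $x=\lceil(N-z)/h\rceil$ and row $N-z-h(x-1)$, and we add the box $(h+1,z+1)$. The content changes by $N-(h+1)x$, so
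\begin{equation}
\label{eq:kz}
\EE(B_{z+1})-\EE(B_z)=z(\kappa-\kappa_z),\qquad \kappa_z=\frac{(h+1)\lceil(N-z)/h\rceil-N}{z}.
\end{equation}
For $1\le z<z_{\max}$ the numerator is positive and nonincreasing, so $\kappa_z$ is strictly decreasing. Put $\kappa_0=\infty$ and $\kappa_{z_{\max}}=0$. Then $B_z$ is the best diagram of this family exactly for $\kappa_z\le\kappa\le\kappa_{z-1}$. The family overtakes $A$ at
\begin{equation}
\label{eq:kcodd}
\kappa_c=\min_z\frac{c(B_z)-c_d(N)}{q_d(N)-\binom z2},
\end{equation}
where $z$ runs over the values that make the denominator positive. Beyond $\kappa_c$, the middle row shrinks one box at a time, from some length $z_c$ down to $1$. For $d=3$ there is no $s$ with $1\le s<h$, so this description holds for all $N\ge4$.

A threshold of order $d^2$ cannot be avoided. Take
\begin{equation}
d=16m,\qquad N=h(2m+1)=\frac{d^2}{16}+\frac d2,\qquad \eps=\frac{h+1}m .
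\end{equation}
Both $A$ and $B$ have all $u_i=2m+1$, with $\mu_i=1$ and $\mu_i=2m+1$, respectively. The diagram $\lambda=(6m,6m,m^{d-4},0,0)$ has $u_i=\mu_i=6m$ for $i\le2$, and $u_i=2m$, $\mu_i=0$ otherwise. Substituting into Eq.~\eqref{eq:row} gives
\begin{equation}
\EE(A)=\EE(B)=\EE(\lambda)+h-2 .
\end{equation}
Hence the optimal diagram has $1\le s<h$, and the model has a phase that is absent for larger $N$. In the smallest case, $d=16$, $N=24$ and $\kappa=10$, the values of $c+\kappa q$ are $-60$, $-60$ and $-66$.

In summary, for $N\ge2d^2$ the ground states are those of Table~\ref{tab}. Outside the second region the results hold for every $N$. Each optimal diagram contributes the space $\kk_\lambda\otimes W$, with $W$ the eigenspace found in Sec.~\ref{sec:res}. The degeneracies therefore follow from the hook length formula and the Weyl dimension formula.

\begin{table}[h]
\caption{Ground states for $N\ge2d^2$. The last column gives $W$, either as an exterior power or by its highest weight.}
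\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Region & Condition & $\lambda$ & $W$\\ \hline
first & see Eq.~\eqref{eq:conc} & $A$, $A_r$ or $A_{d-r}$ & $\Lambda^{k(\lambda)}\CC^d$\\
second & $\kappa<\kappa_c$ & $A$ & $\Lambda^{k(A)}\CC^d$\\
 & $\kappa>\kappa_c$, $d$ even & $B$ & $[N]_h$ and its mirror image\\
 & $\kappa>\kappa_c$, $d$ odd, $\kappa_z<\kappa<\kappa_{z-1}$ & $B_z$ & $[N-z]_h$\\
third & & $(N)$ & $(N,0,\dots,0)$\\
fourth & $Nd$ even, or $|\eta|<N$ & $(N)$ & $\Lambda^{N\bmod2}\,\CC^d$\\
 & $Nd$ odd and $|\eta|>N$ & $(N-d+1,1^{d-1})$ & $\Lambda^d\CC^d$
\end{tabular}
\end{ruledtabular}
\end{table}

The four boundary angles are read off from Eq.~\eqref{eq:E0}. At the SU($d$)-symmetric points $\gamma_0$ and $\pi+\gamma_0$, the ground space is the whole summand $A$ and the whole symmetric subspace, respectively. At $\gamma=\pi/2$ the optimal diagrams are those with $q=0$, that is, those whose two longest columns contain at most $d$ boxes in total. At $\gamma=0$ they are those that minimize $k(d-k)$.

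For $d=3$ we recover the four phases of Ref.~\cite{JSZ}, with two corrections at finite size. In terms of the angle $\theta$ used there, $\alpha+\beta\propto4\sin\theta$ and $\beta\propto-2\cos\theta$ with the same positive factor. The boundary between the ferromagnetic and partially magnetized phases is at $\tan\theta=-1/2$ for every $N$. The crossing for $N\equiv1\pmod3$ is at $\eta_2=1$, which is $\tan\theta=1/4$ rather than $1/3$.

\section{Ground-state energy and two-site states}
\label{sec:energy}

Let us first take $N\to\infty$ at fixed $d$ and $\kappa>0$. By Eqs.~\eqref{eq:bal} and \eqref{eq:twoE}, $\EE(A)/N^2\to(1+\kappa)/(2d)$. For even $d$ we have $\EE(B)/N^2\to1/d$. For odd $d$ and $z/N\to\zeta$ we have
\begin{equation}
\frac{\EE(B_z)}{N^2}\to\frac{(1-\zeta)^2}{2h}+\frac{(1+\kappa)\zeta^2}2 .
\end{equation}
This is minimal at $\zeta=1/[1+h(1+\kappa)]$, where it equals $(1+\kappa)\zeta/2$. In both cases $A$ is overtaken exactly at $\kappa=1$. Hence $\kappa_c\to1$, which corresponds to $\tan\gamma=2/(d-2)$, and for odd $d$ we obtain $z_c/N\to1/d$.

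The cascade found for spin 1 is therefore a feature of odd $d$. It comes from the unpaired middle row of the diagram. For even $d$ and $N\ge2d^2$, the quantum numbers stay constant for all $\kappa>\kappa_c$.

A Brauer state is fixed by the expectation values of $F$ and $Q$. Averaging an $N$-site state over $S_N$ and $\Og(d)$ makes all its two-site marginals equal to one Brauer state, and it preserves the expectation values of $\sum F_{ij}$ and $\sum Q_{ij}$. The Brauer states extendible to $N$ parties thus form the polygon
\begin{equation}
\alpha\langle F\rangle+\beta\langle Q\rangle\ge\frac{E_0(\alpha,\beta)}{\binom N2}\qquad\text{for all }\alpha,\beta .
\end{equation}
This duality is the one used in Refs.~\cite{All,SJZ}. The vertices of the polygon correspond to the phases of Sec.~\ref{sec:phase}. After multiplication by $\binom N2$, their coordinates are $(c,q)$ for $\beta>0$ and $\big(c,\;c+\tfrac12N(d-1)-\tfrac12k(d-k)\big)$ for $\beta<0$. The diagram $A$ gives the same point in both cases, because $\HH_A$ is irreducible under $\Og(d)$.

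For $N\ge2d^2$, Table~\ref{tab} lists all the vertices. \emph{If $d$ is even, the polygon is a quadrilateral for $N\equiv0,\pm1\pmod d$ and a pentagon otherwise.} Its vertices come from $(N)$, which appears twice, from $A$, from $B$, and in the second case from $A_J$. \emph{If $d$ is odd, it has between $z_c+3$ and $z_c+6$ vertices.} The points $B_1,\dots,B_{z_c}$ accumulate on the arc $\big((1-\zeta)^2/h+\zeta^2,\ \zeta^2\big)$ with $0\le\zeta\le1/d$. This accounts for the non-polygonal limiting shape found in Ref.~\cite{SJZ}.

\section{Summary and outlook}
\label{sec:sum}

We have extended the ground-state solution of the spin-1 BLBQ model on the complete graph to every $d\ge3$. Outside the second region, the optimal diagrams are given in closed form for all $N$. Inside it, they are always of the form $A$ or \eqref{eq:two}, and for $N\ge2d^2$ all crossings are given by Eqs.~\eqref{eq:kceven}--\eqref{eq:kcodd}. The same results identify the extreme points of the set of extendible Brauer states.

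For $d\ge4$ and $N<2d^2$, our answer in the second region is the minimization of Eq.~\eqref{eq:twoE}, and we do not have a closed list of the crossings. We also leave open the best constant in the threshold, which we have placed between $1/16$ and $2$. The excited levels for general $d$ require the full branching multiplicities and are not treated here. A natural next case is the model with symplectic symmetry, to which the column picture may also apply.

\appendix

\section{The energy in terms of rows and columns}
\label{app:id}

Summing the contents row by row gives
\begin{equation}
\label{eq:crow}
c(\lambda)=\sum_{i=1}^d\Big(\frac{\lambda_i^2}2-i\lambda_i\Big)+\frac N2 .
\end{equation}
Hence $c+N(d-1)/2=\frac12\sum_i\lambda_i(\lambda_i+d-2i)$. Put $x_i=\lambda_i$ and $y_i=\lambda_{d+1-i}$ for $i\le h$. Subtracting $K(\mu)/2$ with $\mu_i=x_i-y_i$ leaves
\begin{equation}
\label{eq:qrow}
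q(\lambda)=\sum_{i=1}^h(x_i-1)y_i+\binom z2 .
\end{equation}
Substituting $x_i=(u_i+\mu_i)/2$ and $y_i=(u_i-\mu_i)/2$ into Eqs.~\eqref{eq:crow} and \eqref{eq:qrow} gives Eq.~\eqref{eq:row}.

For the column form, order the columns by decreasing height. Column $l$ has content $(l-1)t_l-\binom{t_l}2$, and $(l-1)t_l=\sum_{j<l}\min(t_j,t_l)$. This proves the first formula of Eq.~\eqref{eq:col}. Next, $(t_j+t_l-d)_+$ counts the indices $i$ with $i\le t_j$ and $d+1-i\le t_l$. Therefore
\begin{equation}
\sum_{j,l}(t_j+t_l-d)_+=2\sum_ix_iy_i+z^2,\qquad \sum_j(2t_j-d)_+=2\sum_iy_i+z .
\end{equation}
Half the difference of the right-hand sides is Eq.~\eqref{eq:qrow}, which proves the second formula.

Finally, let $M=sb+e$ with $0\le e<s$. The partition $[M]_s$ has $b$ columns of height $s$ and one of height $e$. Its content is $sb(b-s)/2+eb-\binom e2=c_s(M)$. In dimension $s$, its value of $q$ is $s\binom b2+be=q_s(M)$. In $\lambda(s,n)$ the lower block is shifted down by $s$ rows, which lowers its content by $sn$. The upper block is paired with empty rows and does not contribute to Eq.~\eqref{eq:qrow}. This proves Eq.~\eqref{eq:twoE}.

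\section{Excluding the intermediate diagrams}
\label{app:large}

Let $N\ge2d^2$ and $\eps>0$, and suppose that $\lambda=\lambda(s,n)$ is optimal with $1\le s<h$. Then $h\ge2$. Put $p=h-s$ and $g=d+1-h$, so that $g\le h+2\le2h$. Let $x$ be the mean of $u_1,\dots,u_s$ and $u$ the mean of $u_{s+1},\dots,u_h$. We have $u\ge2$, because the rows of the lower block are nonempty. With
\begin{equation}
v=\frac{N-z}h=\frac{sx+pu}h,\qquad \Delta=x-u,
\end{equation}
we have
\begin{equation}
\label{eq:var}
sx^2+pu^2=hv^2+\frac{sp}h\Delta^2,\qquad v-u=\frac sh\Delta,\qquad x-v=\frac ph\Delta .
\end{equation}
Moreover $v\ge8h$. For even $d$ this is immediate, and for odd $d$ it follows from $z\le v$ and $N\ge8h(h+1)$.

We first bound $\EE(\lambda)$ from below. For $i\le s$ we have $\mu_i=u_i$, so index $i$ contributes $2u_i^2+2(d+2-2i+\eps)u_i$ to Eq.~\eqref{eq:row}. To these terms we apply convexity and Chebyshev's sum inequality, noting that $u_i$ and $d+2-2i$ are both nonincreasing. For $i>s$ we have $\mu_i\in\{0,1\}$, so the square bracket in Eq.~\eqref{eq:row} is nonnegative. Hence
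\begin{equation}
\label{eq:low}
4\EE(\lambda)\ge2sx^2+2(g+p+\eps)sx+(2+\eps)(pu^2+2z^2).
\end{equation}

We compare $\lambda$ with two diagrams. One is $A$. The other, $B'$, has the first $h$ rows $[N-z]_h$, the same middle row $z$ if $d$ is odd, and all other rows empty. It is a diagram because $z\le v$. Using Eq.~\eqref{eq:bal}, the bound $\rho_s\le s^2/4$, and the Cauchy--Schwarz inequality $2N^2/d\le hv^2+2z^2$, we find
\begin{align}
4\EE(B')&\le2hv^2+2(g+\eps)hv+2(2+\eps)z^2+\tfrac12h(h+1),\\
4\EE(A)&\le(2+\eps)(hv^2+2z^2)+\tfrac12d(d+2+\eps).
\end{align}
By optimality, the right-hand side of Eq.~\eqref{eq:low} is at most each of these two bounds. We subtract, use Eq.~\eqref{eq:var}, and divide by $p\ge1$ and $s\ge1$, respectively. This gives
\begin{align}
\frac{2s}h\Delta^2+\eps u(u-2)+2sx-2gu&\le\tfrac12h(h+1),\label{eq:up}\\
(2+\eps)\frac ph\Delta^2-\eps x(x-2)+2(g+p)x&\le\tfrac12d(d+2+\eps).\label{eq:down}
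\end{align}

We draw three consequences from Eq.~\eqref{eq:up}, using $(s/h)\Delta^2\ge(v-u)^2$.

First, $u\ge4h$. Otherwise the left-hand side would exceed $32h^2-16h^2$, which is too large.

Second, $\eps<1$. Otherwise the left-hand side would be at least
\begin{equation}
2(v-u)^2+u^2-2(g+1)u\ \ge\ 2v^2-\tfrac13(2v+g+1)^2\ \ge\ \tfrac15v^2 ,
\end{equation}
which is also too large. Here we minimized over $u$ and then used $g+1\le5h/2\le5v/16$.

Third, dividing Eq.~\eqref{eq:up} by $u\ge4h$ gives $\eps(u-2)\le2g+(h+1)/8$. The number $w=\eps(u-1)-g-p$ therefore satisfies
\begin{equation}
-d\le-(g+p)\le w\le g+\frac{h+1}8\le d .
\end{equation}

Finally, we add Eqs.~\eqref{eq:up} and \eqref{eq:down}. Since $x(x-2)-u(u-2)=\Delta^2+2\Delta(u-1)$ and $hx=hv+p\Delta$, the left-hand sides add up to
\begin{equation}
\Big(2-\frac{\eps s}h\Big)\Delta^2-2w\Delta+2hv\ \ge\ \Delta^2-2d|\Delta|+16h^2\ \ge\ 16h^2-d^2 .
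\end{equation}
The right-hand sides add up to at most $\frac12h(h+1)+\frac12d(d+3)$. With $d\le2h+1$ we obtain
\begin{equation}
16h^2\le\tfrac{13}2h^2+\tfrac{19}2h+3 ,
\end{equation}
which is false for every $h\ge2$. Hence no diagram with $1\le s<h$ is optimal.

\end{document}
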